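\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Zar}{Zar}
\newcommand{\Zarmin}{\mathrm{Zar_{min}}}
\newcommand{\Kr}{\mathrm{Kr}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}

\title[Removing a point from the Zariski space]{Removing a minimal valuation overring from the Zariski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a minimal valuation overring of a domain $D$. Spirito proved that if $\Zar(D)\setminus\{V\}$ is compact, then $V$ is the integral closure of the localization of a finitely generated $D$-algebra at a maximal ideal. We give a short proof that uses only the existence theorem for valuation rings. By a separate argument we show that one generator suffices, and deduce that an integrally closed domain has either one or infinitely many Kronecker function rings.
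\end{abstract}

\maketitle

\section{Introduction}
The valuation overrings of an integral domain $D$ form a topological space, the \emph{Zariski space} $\Zar(D)$. Its compactness goes back to Zariski \cite[Chapter VI, Theorem 40]{ZS}, and it is in fact a spectral space \cite{DF,FFL}. Its subspaces often fail to be compact. The main theorem of Spirito's paper \cite{Sp} (Theorem 3.6 there) says that the complement of a minimal valuation overring $V$ can be compact only if $V$ is the integral closure of a ring $D[x_1,\ldots,x_n]_M$, with $M$ maximal. Its consequences are used in the description of Noetherian Zariski spaces \cite{SpNoeth}, and it is quoted as the key step in the characterization of the points that are isolated in the constructible topology \cite[Theorem 3.4]{SpIsol}.

The only earlier proof we know is the original one, which has three stages. First, the theory of integral closure of ideals shows that certain sets $\Delta\subseteq\Zar(D)$ induce the $b$-operation on finitely generated ideals. Second, the correspondence between valuative semistar operations of finite type and closed sets of the inverse topology \cite{FFL} shows that such a $\Delta$, if compact, contains all the minimal valuation overrings. By contraposition, one gets a finitely generated algebra and a maximal ideal on which only $V$ is centered. Third, $V$ is identified by writing the integral closure of a local domain as the intersection of the valuation rings that dominate it.

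In Section \ref{sect:main} we prove the same theorem by reading the generators $x_1,\ldots,x_n$ directly off a finite subcover (Theorem \ref{teor:main}). The proof needs no semistar operations, integral closure of ideals, inverse topology or spectral spaces, and not even the compactness of $\Zar(D)$. The only result it quotes is Lemma \ref{lemma:exist}, on which the original proof also rests. We keep from \cite{Sp} the idea of making $V$ the only valuation ring with a given center. The closing computation is the classical one behind Krull's intersection theorem \cite[Theorem 57]{Kap}, a variant of which also appears in \cite[Proposition 3.4]{Sp}.

The remaining sections are complements, and the proof of Theorem \ref{teor:main} does not depend on them. In Section \ref{sect:one} we show that one can take $n=1$, which leads to a necessary and sufficient condition for compactness. Section \ref{sect:primes} concerns the other theorem of \cite{Sp}, on intersections of prime ideals: we give a counterexample to its first assertion and a direct proof of its second. In Section \ref{sect:kron} we prove the conjecture on the number of Kronecker function rings discussed in \cite[Section 6]{Sp}.

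\section{Preliminaries and notation}
\subsection{Valuation rings}
Throughout, $D$ is an integral domain with quotient field $K$. A \emph{valuation ring of $K$} is a subring $W$ that contains $x$ or $x^{-1}$ for every nonzero $x\in K$; we allow $W=K$. Such a ring is local and integrally closed. If $\mm_W$ denotes its maximal ideal, a nonzero $x\in K$ lies in $\mm_W$ exactly when $x^{-1}\notin W$. We use the standard existence theorem in the following form.

\begin{lemma}[{\cite[Theorem 56]{Kap}}]\label{lemma:exist}
If $R$ is a subring of $K$ and $J$ is a proper ideal of $R$, there is a valuation ring $W$ of $K$ with $R\subseteq W$ and $J\subseteq\mm_W$.
\end{lemma}

\subsection{The Zariski space}
We write $\Zar(D)$ for the set of valuation rings of $K$ that contain $D$, and $\Zarmin(D)$ for the set of its minimal elements under inclusion. The topology of $\Zar(D)$ is generated by the sets
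\[
B(y):=\{W\in\Zar(D)\mid y\in W\},\qquad y\in K.
\]
Compact spaces are not assumed to be Hausdorff.

From Section \ref{sect:one} on, we also use that $\Zar(D)$ is compact and that each of its irreducible closed subsets is the closure of a point \cite{DF,FFL}. In particular, $B(y)=\Zar(D[y])$ is compact. The closure of a point $W$ consists of the members of $\Zar(D)$ contained in $W$.

\section{The complement of a minimal valuation domain}\label{sect:main}

\begin{teor}[{\cite[Theorem 3.6]{Sp}}]\label{teor:main}
Let $D$ be an integral domain, and let $V\in\Zarmin(D)$ be such that $\Zar(D)\setminus\{V\}$ is compact. Then there are $x_1,\ldots,x_n\in K$ and a maximal ideal $M$ of $A:=D[x_1,\ldots,x_n]$ such that $V$ is the integral closure of $A_M$.
\end{teor}
\begin{proof}
By minimality, each $W\neq V$ in $\Zar(D)$ has an element outside $V$. So the open sets $B(x^{-1})$, for $0\neq x\in\mm_V$, cover $\Zar(D)\setminus\{V\}$. A finite subcover gives nonzero elements $x_1,\ldots,x_n\in\mm_V$ such that, for $W\in\Zar(D)$,
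\begin{equation}\label{eq:only}
x_1,\ldots,x_n\in\mm_W\iff W=V.
\end{equation}

Let $A:=D[x_1,\ldots,x_n]\subseteq V$, and let $M$ be a maximal ideal of $A$ containing $\mm_V\cap A$. The valuation ring given by Lemma \ref{lemma:exist} for $A$ and $M$ is $V$, by \eqref{eq:only}. Hence $M=\mm_V\cap A$ and $A_M\subseteq V$.

Let $0\neq z\in V$. If $M$ and $z^{-1}$ generated a proper ideal of $A[z^{-1}]$, then Lemma \ref{lemma:exist} and \eqref{eq:only} would give $z^{-1}\in\mm_V$, which is impossible. Thus
\[
1=a_0+a_1z^{-1}+\cdots+a_dz^{-d}\qquad\text{with }a_0\in M,\ a_1,\ldots,a_d\in A,
\]
that is, $(1-a_0)z^d=a_1z^{d-1}+\cdots+a_d$. Since $1-a_0$ is a unit of $A_M$, the element $z$ is integral over $A_M$. As $V$ is integrally closed, it is the integral closure of $A_M$.
\end{proof}

\section{The number of generators}\label{sect:one}
The previous proof works with any finite subcover. We now show that there is a subcover with a single member: in other words, some element of $K$ has its only pole at $V$. We adapt the classical construction of a function with one pole on a compact Riemann surface \cite[Theorem 14.12]{Forster}; see also \cite{Schroer} for the related Fujita--Zariski theorem. We need Serre's finiteness theorem: if $X$ is a projective scheme over a Noetherian ring $D_0$, then $H^1(X,\OO_X)$ is a finitely generated $D_0$-module \cite[Theorem III.5.2]{Hart}.

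\begin{teor}\label{teor:one}
Let $D$ be an integral domain that is not a field, and let $V\in\Zarmin(D)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Zar(D)\setminus\{V\}$ is compact;
\item $\Zar(D)\setminus\{V\}=B(y)$ for some $y\in K$.
\end{enumerate}
In this case, $V$ is the integral closure of $D[y^{-1}]_M$ for some $M\in\Max(D[y^{-1}])$.
\end{teor}
\begin{proof}
Suppose (ii) holds. Then (i) holds because $B(y)$ is compact. Moreover, \eqref{eq:only} is true with $n=1$ and $x_1=y^{-1}$, so the last claim follows from the proof of Theorem \ref{teor:main}.

Suppose (i) holds, and take nonzero $x_1,\ldots,x_n$ as in \eqref{eq:only}. Since $D$ is not a field, $V\neq K$, and so $n\geq1$. Renumber the $x_i$ so that $t_i:=x_i/x_1\in V$ for all $i$. Since $t_i^{-1}\notin\mm_V$, Lemma \ref{lemma:exist} and \eqref{eq:only} give
\begin{equation}\label{eq:unit}
1\in(x_1,\ldots,x_n,t_i^{-1})\,D[x_1,\ldots,x_n,t_i^{-1}]\qquad(1\leq i\leq n).
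\end{equation}
These relations involve finitely many elements of $D$, so they remain true when $D$ is replaced by a suitable finitely generated subring $D_0$. This ring is Noetherian.

Let $X$ be the reduced closure of the image of the $K$-point $(x_1,\ldots,x_n,t_1,\ldots,t_n)$ of $(\mathbb{P}^1_{D_0})^{2n}$. It is an integral projective $D_0$-scheme whose function field is a subfield of $K$. Each of its local rings $(\OO_\xi,\mm_\xi)$ contains $f$ or $f^{-1}$, for every $f$ among the $x_i$ and the $t_i$. Put
\[
Z:=\{\xi\mid x_1,\ldots,x_n\in\mm_\xi\},\qquad
U:=\{\xi\mid x_1,t_1,\ldots,t_n\in\OO_\xi\}.
\]
The set $U$ is open. So is $X\setminus Z$, which is the set of points where some $x_i^{-1}$ is regular. Both contain the generic point.

We have $Z\subseteq U$: if $\xi\in Z$ and $t_i\notin\OO_\xi$, then $t_i^{-1}\in\mm_\xi$, and \eqref{eq:unit} over $D_0$ gives $1\in\mm_\xi$. Moreover, $x_1$ is a unit at every $\xi\in U\setminus Z$, since otherwise all the $x_i=t_ix_1$ would lie in $\mm_\xi$. Thus $a:=x_1^{-1}\in\OO_X(U\setminus Z)$.

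The Mayer--Vietoris sequence of the cover $X=U\cup(X\setminus Z)$ embeds the $D_0$-module
\[
\OO_X(U\setminus Z)\big/\bigl(\OO_X(U)+\OO_X(X\setminus Z)\bigr)
\]
into $H^1(X,\OO_X)$, so this module is Noetherian. Hence the class of some power $a^k$, $k\geq1$, is a $D_0$-linear combination of the classes of the lower powers. That is, there is a monic polynomial $p$ over $D_0$, of positive degree, such that
\[
p(a)=u+y,\qquad u\in\OO_X(U),\quad y\in\OO_X(X\setminus Z).
\]

Let $W\in\Zar(D)$. By the valuative criterion of properness, $W$ dominates some $\OO_\xi$. If $W\neq V$, then $\xi\notin Z$ by \eqref{eq:only}, and so $y\in W$. If $W=V$, then no $x_i^{-1}$ lies in $\OO_\xi$, so $\xi\in Z\subseteq U$ and $u\in V$. But $p(a)\notin V$, because $a\notin V$ and $V$ is integrally closed. Hence $y\notin V$, and (ii) holds.
\end{proof}

\section{Families of incomparable prime ideals}\label{sect:primes}
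Let $D$ be local, and let $\Delta$ be a set of pairwise incomparable primes whose intersection is a prime $Q\notin\Delta$ such that $D_Q$ is a valuation ring. In this situation, \cite[Theorem 5.1]{Sp} makes two assertions: that $\Zar(D)\setminus\{V\}$ is non-compact for each $V\in\Zarmin(D)$ contained in $D_Q$, and that $\Zar(D)$ is not Noetherian. With $A$ and $M$ as in Theorem \ref{teor:main}, the argument given there compares the radicals of two ideals of $A$, although only the primes inside $M$ are known to form a chain. The first assertion can in fact fail.

\begin{ex}
Let $k$ be a field, $R:=k[S,T]_{(S,T)}$ and $D:=k+TR$. Then $D$ is local, with quotient field $k(S,T)$, and
\[
V:=k[S^{-1}]_{(S^{-1})}+T\,k(S)[T]_{(T)}
\]
is a valuation overring of $D$ that does not contain $S$.

Let $W\in\Zar(D)$, with valuation $w$, and suppose $S\notin W$. Then $w(S)<0$, while $w(TS^m)\geq0$ for all $m\geq0$. So the monomials $S^iT^j$ have distinct values, ordered as the pairs $(j,-i)$ are ordered lexicographically. Since $w$ is trivial on $k$, this determines $W$, and thus $W=V$. It follows that $V$ is minimal and that $\Zar(D)\setminus\{V\}=B(S)$ is compact.

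Now let $P_m:=(S-T^m)R\cap D$ for $m\geq1$. These primes correspond to distinct height-one primes of $D[T^{-1}]=R[T^{-1}]$, so they are nonzero and pairwise incomparable. Their intersection is zero, since $R$ is a unique factorization domain. Hence $\Delta:=\{P_m\mid m\geq1\}$ and $Q:=(0)$ satisfy the hypotheses above.
\end{ex}

The second assertion is true. Indeed, $\Delta$ is infinite, since a prime is not a finite intersection of strictly larger ideals, and so the next proposition applies. Its proof is a variant of that of \cite[Proposition 5.4]{SpNoeth}.

\begin{prop}
If $D$ is local and $\Zar(D)$ is Noetherian, then $\Spec(D)$ is a finite union of chains.
\end{prop}
\begin{proof}
Let $N$ be the maximal ideal of $D$. The set $F:=\{W\in\Zar(D)\mid N\subseteq\mm_W\}$ is closed, so it is the union of the closures of finitely many points $W_1,\ldots,W_r$. It suffices to show that each prime $P\neq N$ is the contraction of a prime of some $W_j$.

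Lemma \ref{lemma:exist}, applied to $D_P$ and $PD_P$, gives $W\in\Zar(D)$ with $\mm_W\cap D=P$. Applied to $D+\mm_W$ and its proper ideal $N+\mm_W$, it gives $V\in F$ with $\mm_W\subseteq\mm_V$, that is, $V\subseteq W$. Choose $j$ with $V\subseteq W_j$. The rings $W$ and $W_j$ are comparable, being overrings of $V$, and $W\nsubseteq W_j$ because $W\notin F$. Hence $W_j\subseteq W$, and $\mm_W$ is a prime of $W_j$ that contracts to $P$.
\end{proof}

\section{An application: counting Kronecker function rings}\label{sect:kron}
Let $D$ be integrally closed. A \emph{representation} of $D$ is a nonempty set $\Delta\subseteq\Zar(D)$ whose intersection is $D$. Its \emph{Kronecker function ring} is
\[
\Kr(D,\Delta):=\bigcap_{W\in\Delta}W[T]_{\mm_W[T]},
\]
where $T$ is an indeterminate, and $\mathcal{K}(D)$ denotes the set of the rings so obtained. A representation is \emph{inverse-closed} if it is compact and contains every valuation overring of each of its members. The map $\Delta\mapsto\Kr(D,\Delta)$ is a bijection from the inverse-closed representations onto $\mathcal{K}(D)$ (see \cite[Theorem 4.9]{FFL} and \cite[Proposition 5.10]{Olb}).

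A conjecture of McGregor, recorded in \cite[Section 6]{Sp}, predicts that $\mathcal{K}(D)$ is infinite as soon as it has two elements. It was proved for a class of pseudo-valuation domains in \cite[Theorem 4.10]{Fabbri}. Theorem \ref{teor:one}, combined with the argument of \cite[Proposition 6.1]{Sp}, gives the general case.

\begin{cor}
For every integrally closed domain $D$, the set $\mathcal{K}(D)$ has one element or infinitely many.
\end{cor}
\begin{proof}
Suppose $|\mathcal{K}(D)|>1$. Then $D$ is not a field, and it has an inverse-closed representation $\Delta$ such that $\Lambda:=\Zar(D)\setminus\Delta$ is nonempty.

Assume that $\Lambda$ is finite, and let $V$ be minimal in $\Lambda$. No member of $\Delta$ is contained in $V$, so $V\in\Zarmin(D)$. The set $\Zar(D)\setminus\{V\}$ is the union of $\Delta$ and a finite set, hence compact. By Theorem \ref{teor:one}, some $y\notin V$ lies in every member of $\Delta$. But then $y\in D\subseteq V$, a contradiction.

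Thus $\Lambda$ is infinite. For each $W\in\Lambda$, the set $\Delta\cup\Zar(W)$ is an inverse-closed representation, and $W$ is the smallest of its members outside $\Delta$. These representations are therefore distinct, and $\mathcal{K}(D)$ is infinite.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DF} D. E. Dobbs and M. Fontana, \emph{Kronecker function rings and abstract Riemann surfaces}, J. Algebra \textbf{99} (1986), 263--274.

\bibitem{Fabbri} A. Fabbri, \emph{Integral domains having a unique Kronecker function ring}, J. Pure Appl. Algebra \textbf{215} (2011), 1069--1084.

\bibitem{FFL} C. A. Finocchiaro, M. Fontana and K. A. Loper, \emph{The constructible topology on spaces of valuation domains}, Trans. Amer. Math. Soc. \textbf{365} (2013), 6199--6216.

\bibitem{Forster} O. Forster, \emph{Lectures on Riemann Surfaces}, Springer, 1981.

\bibitem{Hart} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

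\bibitem{Kap} I. Kaplansky, \emph{Commutative Rings}, revised edition, University of Chicago Press, 1974.

\bibitem{Olb} B. Olberding, \emph{Affine schemes and topological closures in the Zariski-Riemann space of valuation rings}, J. Pure Appl. Algebra \textbf{219} (2015), 1720--1741.

\bibitem{Schroer} S. Schr\"oer, \emph{A characterization of semiampleness and contractions of relative curves}, Kodai Math. J. \textbf{24} (2001), 207--213.

\bibitem{Sp} D. Spirito, \emph{Non-compact subsets of the Zariski space of an integral domain}, Illinois J. Math. \textbf{60} (2016), 791--809. Statements and numbering as in arXiv:1705.01301.

\bibitem{SpNoeth} D. Spirito, \emph{When the Zariski space is a Noetherian space}, Illinois J. Math. \textbf{63} (2019), 299--316. Numbering as in arXiv:1807.08645.

\bibitem{SpIsol} D. Spirito, \emph{Isolated points of the Zariski space}, New York J. Math. \textbf{28} (2022), 800--823. Numbering as in arXiv:2009.11141.

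\bibitem{ZS} O. Zariski and P. Samuel, \emph{Commutative Algebra}, Vol. II, Van Nostrand, 1960.
\end{thebibliography}

\end{document}
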